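\documentclass[12pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\title{Boundaries in the Deodhar decomposition of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Deodhar components refine the positroid stratification of the Grassmannian and are indexed by Go-diagrams. Marcott proposed that their codimension one boundaries are described by undoing a crossing in a Go-diagram and then applying corrective flips.

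When no flips are needed, we show that this procedure gives a boundary if and only if a certain family of disjoint paths exists. This extends a theorem of Singh and disproves a conjecture of Singh.

We then disprove Marcott's conjecture that every codimension one boundary within a Schubert cell comes from the procedure.

Finally, we show that recognizing codimension one boundaries is NP-hard for Zariski closures, and $\Pi_2^p$-hard for Euclidean closures in the real Grassmannian. In the real case it follows that no rule using polynomially many efficiently checkable moves describes these boundaries, unless $\mathrm{NP}=\mathrm{coNP}$.
\end{abstract}

\section{Introduction}

Deodhar \cite{Deo} decomposed the flag variety into products of tori and affine spaces, which Marsh and Rietsch \cite{MR} parametrized. Kodama and Williams \cite{KW} studied the resulting decomposition of the Grassmannian and indexed its components by Go-diagrams. The closure of a Deodhar component need not be a union of components \cite{Dud}, but one can still ask which components it contains. We call $\calD'$ a \emph{codimension one boundary} of $\calD$ if $\calD'\subset\overline{\calD}$ and $\dim\calD=\dim\calD'+1$.

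Marcott \cite{Mar} proposed a description of these boundaries within a Schubert cell. One undoes a crossing in the Go-diagram $D'$, then repairs the result by corrective flips until it is a Go-diagram $D$. Theorem 4.1 of \cite{Mar} asserts that $\calD'$ is then a codimension one boundary of $\calD$, and Conjecture 4.3 of \cite{Mar} is the converse. Singh \cite{Sin} pointed out that Marcott's rule does not hold in general, and proved the containment for a crossing/uncrossing pair of pipes with consecutive labels. No flips are needed in that case. For pipes $i<j$, Singh conjectured that when no flips are needed, the containment fails if some pipe $k$ with $i<k<j$ crosses and uncrosses $i$ or $j$ between the two undone stones \cite[Conjecture 4.15]{Sin}.

We consider three questions.
\begin{itemize}
\item[(1)] When no flips are needed, which undone crossings give boundaries?
\item[(2)] Does every codimension one boundary in a Schubert cell come from Marcott's procedure?
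\item[(3)] Can some other rule of the same kind describe these boundaries?
\end{itemize}

Section \ref{sec:noflips} answers question (1). Theorem \ref{thm:linked} gives a necessary and sufficient condition in terms of disjoint paths between the two pipes. It contains Singh's theorem, and Example \ref{ex:linked} shows that Singh's conjecture is false.

Section \ref{sec:programs} answers question (2) in the negative. Theorem \ref{thm:conjecture} gives a counterexample to Marcott's conjecture inside a single positroid cell.

Section \ref{sec:complexity} treats question (3). Theorem \ref{thm:hard} shows that recognizing codimension one boundaries is NP-hard for Zariski closures and $\Pi_2^p$-hard for real Euclidean closures. So in the real topology the answer to (3) is no, unless $\mathrm{NP}=\mathrm{coNP}$. For Zariski closures our result is weaker. It excludes a polynomial time test unless $\mathrm{P}=\mathrm{NP}$, but we do not know whether the problem lies in NP. Encoding equations by incidence constructions is in the spirit of Mn\"ev \cite{Mnev}, and reading real solutions from leading terms is in the spirit of Viro \cite{Viro}.

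\section{Background and notation} \label{sec:background}

Throughout, $\ff$ is $\rr$ or $\cc$ and closures are Euclidean. The real points of a Deodhar component are Zariski dense in its complex points. So containment of Zariski closures, over either field, is the case $\ff=\cc$.

\subsection{Go-diagrams}

We use the conventions of \cite{Mar}. The steps of the southeast boundary of a Ferrers shape are labelled $1,\dots,n$ from the northeast, and the box $(i,j)$ lies in the row of step $i$ and the column of step $j$. We fill each box with a plus, drawn as a pair of elbows, or a stone, drawn as a crossing. This produces $n$ pipes running northwest, each labelled by the step where it starts.

The two pipes in a box are \emph{inverted} if the smaller label enters from below. A stone is black if its pipes are inverted, and white otherwise. A filling is a \emph{Go-diagram} if no plus has inverted pipes. The \emph{partner} of a white stone is the next crossing of the same two pipes, if there is one. For a lattice point $p$ of the shape, $I_p(D)$ is the set of labels of the pipes passing southwest of $p$.

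To \emph{undo} a white stone is to replace it and its partner by pluses. A white stone with no partner may be undone, by replacing it with a plus, only if this lowers the length of the permutation of the pipes by exactly one. A \emph{corrective flip} exchanges a plus whose pipes are inverted with the previous or the next crossing of those pipes. Stones are recolored after each operation. Both operations exchange two labels $i<j$ along a stretch where pipe $i$ runs southwest of pipe $j$. So each set $I_p$ is either unchanged or has $i$ replaced by $j$.

\subsection{Deodhar components}

Let $E$ be the flag with $E_l=\langle e_1,\dots,e_l\rangle$. The \emph{type} of a subspace $U$ is the set of $l$ such that $U\cap E_l\neq U\cap E_{l-1}$. If $A\subset B$ and $\dim B/A=2$, the subspaces strictly between $A$ and $B$ form a \emph{pencil}. Suppose the type of $B$ is that of $A$ together with $a<b$. Exactly one member of the pencil has $a$ in its type, namely $A+(B\cap E_l)$ for any $a\le l<b$. We call it \emph{special}, and we call the other members \emph{ordinary}.

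A point $V$ of the Schubert cell of a shape has an echelon basis $r_i=e_i+\sum_j X_{ij}e_j$, with one coordinate $X_{ij}$ for each box. Let $V_p$ be spanned by the $e_j$ for the columns left of $p$ and the $r_i$ for the rows below $p$. The Deodhar component of a Go-diagram $D$ is
\[
\calD=\{V : V_p \text{ has type } I_p(D) \text{ for every } p\}.
\]
This is Deodhar's definition \cite{Deo,MR}, carried to the Grassmannian as in \cite{KW}. The equivalent description by Pl\"ucker coordinates used in \cite{Mar} is \cite[Theorem 7.8]{TW}.

We can build $V$ one box at a time, starting from the southeast. The southwest and northeast corners of a box determine a pencil. The coordinate $X_{ij}$ selects for the northwest corner any member other than the one at the southeast corner. The point $V$ lies in $\calD$ when this selection is special exactly at the white stones. In particular, $\dim\calD$ is the number of boxes without a white stone.

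\subsection{Galleries and limits}

The same construction applies to any word $(l_1,\dots,l_N)$ in $\{1,\dots,m-1\}$. A \emph{gallery} is a sequence of flags in $\ff^m$ which starts at the coordinate flag opposite to $E$, and changes exactly the subspace of dimension $l_\nu$ at step $\nu$. The pipes start in the order $m,\dots,1$ from southwest to northeast, and those in places $l_\nu$ and $l_\nu+1$ meet at step $\nu$. For a filling $D$ of the word with no inverted plus, let $Z_D$ be the set of galleries whose new subspace is special exactly at the white stones.

The description of pencils gives the Marsh--Rietsch parametrization of $Z_D$. Pipe $k$ carries a vector $v_k$, initially $e_k$, and each flag is spanned by these vectors in the current order of the pipes. At a plus or black stone on pipes $k<l$, we replace $v_l$ by $v_l+tv_k$. The parameter $t$ is nonzero at a plus and arbitrary at a black stone.

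Let $K=\ff((\tau))$ with valuation $\val$, and let $\calO=\ff[[\tau]]$, $\mm=\tau\calO$ and $\mm^*=\mm\setminus\{0\}$. A bar denotes the limit at $\tau=0$. We write $a\approx b$ if $a/b\in1+\mm$. By curve selection and Artin approximation, a point is in the closure of a locally closed subvariety if and only if it is the limit of a $K$-point of that subvariety.

Two diagrams \emph{agree outside} an interval of labels $J=[i,j]$ if $I_p(D)\setminus J=I_p(D')\setminus J$ for all $p$. Then a pipe labelled outside $J$ follows the same route in both, and each box it visits has the same tile and the same inversion status in both. The remaining boxes, read from southeast to northwest, form a word on $|J|$ pipes with two fillings $D_J$ and $D'_J$.

\begin{lemma} \label{lem:restrict}
If Go-diagrams $D$ and $D'$ agree outside $J$, then $\calD'\subset\overline{\calD}$ if and only if $Z_{D'_J}\subset\overline{Z_{D_J}}$.
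\end{lemma}

\begin{proof}
Put $U^\flat=((U\cap E_j)+E_{i-1})/E_{i-1}$. Along a lattice path, the spaces $V_p^\flat$ form a flag in $E_j/E_{i-1}$. This flag does not change at a box with a label outside $J$. At a box with both labels in $J$, the map $U\mapsto U^\flat$ is an isomorphism of pencils preserving the special member. So $\flat$ maps $\calD$ onto $Z_{D_J}$ and $\calD'$ onto $Z_{D'_J}$. For $l\notin[i,j-1]$, the dimension of $V_p\cap E_l$ is the same on $\calD$ and $\calD'$, so these intersections commute with limits. Hence so does $\flat$, which proves the forward implication.

Conversely, take $V'\in\calD'$ and a $K$-point of $Z_{D_J}$ tending to its gallery. We construct a $K$-point of $\calD$ tending to $V'$, box by box. If both labels are in $J$, take the member of the pencil prescribed by the gallery. Otherwise some $l\notin[i,j-1]$ separates the two labels in both diagrams, so the special member tends to the special member. At a white stone, take the special member. At a plus or black stone, take any member with the limit prescribed by $V'$; it is ordinary because its limit is. Each choice differs from the member at the southeast corner, since their limits differ.
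\end{proof}

\section{Boundaries without flips} \label{sec:noflips}

In this section $D'$ is a Go-diagram, $c$ is a white stone on pipes $i<j$, and $D$ is obtained by undoing $c$. We assume that $D$ is already a Go-diagram. The partner of $c$, if it exists, is called $d$.

The \emph{lens} is the region between pipes $i$ and $j$ from $c$ to $d$, or from $c$ to the northwest boundary if there is no partner. A \emph{middle pipe} is one labelled strictly between $i$ and $j$. Each visit of a middle pipe to the lens has an \emph{entry} and an \emph{exit}, each lying on the southwest (SW) or northeast (NE) side. When $c$ has no partner, it is the length condition that ensures that every visit has an exit.

A \emph{route} runs inside the lens along middle pipes, from an NE entry to an SW exit. At a plus or black stone shared by two middle pipes, it may switch from the smaller label to the larger. Paths that switch pipes in this way also underlie the parametrization in \cite{Sin}. The lens is \emph{linked} if its NE entries can be matched bijectively with its SW exits by routes, no two of which share a segment of pipe.

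\begin{theorem} \label{thm:linked}
The component $\calD'$ is a codimension one boundary of $\calD$ if and only if the lens is linked.
\end{theorem}

This condition can be tested by a maximum flow computation. It holds if every visit exits on the side opposite to its entry. In particular it holds when $j=i+1$, which gives Singh's theorem.

\begin{example} \label{ex:unlinked}
In $Gr(3,7)$, undo the stones $(3,5)$ and $(1,7)$ on pipes $3$ and $5$:
\[
D'=\begin{array}{|c|c|c|c|}\hline
\bullet&\bullet&+&\circ\\\hline
\bullet&+&\circ&+\\\hline
+&\circ&\circ&\circ\\\hline
\end{array}\,,\qquad
D=\begin{array}{|c|c|c|c|}\hline
+&\circ&+&\circ\\\hline
\bullet&+&\bullet&+\\\hline
+&\circ&+&\circ\\\hline
\end{array}\,.
\]
Pipe $4$ enters and exits on the NE side, so the lens is not linked. We can see the failure directly. On $\calD$ we have $X_{14}=X_{34}=X_{36}=0$ and $X_{24}X_{35}\ne0$. The white stone at $(1,6)$ imposes the vanishing of the minor $X_{16}X_{24}X_{35}$. So $X_{16}$ vanishes on $\overline{\calD}$, although it is free on $\calD'$. The proof of \cite[Theorem 4.1]{Mar} breaks down here because the minors at white stones do not generate the ideal of $\overline{\calD}$.
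\end{example}

\begin{example} \label{ex:linked}
In $Gr(4,8)$, undo the stones $(3,6)$ and $(1,8)$ on pipes $3$ and $6$:
\[
D'=\begin{array}{|c|c|c|c|}\hline
\bullet&\bullet&+&+\\\hline
\bullet&+&\circ&+\\\hline
+&\circ&\circ&\circ\\\hline
+&+&\circ&+\\\hline
\end{array}\,,\qquad
D=\begin{array}{|c|c|c|c|}\hline
+&\circ&+&+\\\hline
\circ&+&\bullet&+\\\hline
+&\bullet&+&\circ\\\hline
+&+&\circ&+\\\hline
\end{array}\,.
\]
Pipe $4$ crosses and uncrosses pipe $6$, and pipe $5$ crosses and uncrosses pipe $3$. However, a route enters on pipe $4$ at $(2,6)$, switches to pipe $5$ at $(2,7)$, and exits at $(2,8)$. So $\calD'\subset\overline{\calD}$, contrary to \cite[Conjecture 4.15]{Sin}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:linked}]
By Lemma \ref{lem:restrict} we may work with galleries and take $i=1$, $j=m$. While the lens is open, each middle pipe is SW of it, inside it, or NE of it. A middle pipe cannot share a plus with a side of the lens, since that plus would be inverted in one of the two diagrams. Entries are white in $D'$ and black in $D$, and exits are black in $D'$ and white in $D$. There are equally many of each, so $\dim\calD=\dim\calD'+1$.

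Let $M=\langle e_2,\dots,e_{m-1}\rangle$, identified with $E_{m-1}/E_1$. In either cell, write
\[
v_1=e_1,\qquad v_k=\mu_k+y_ke_1\quad(1<k<m),\qquad v_m=e_m+\sum_k z_k\mu_k+xe_1,
\]
where the $\mu_k$ form a basis of $M$. A step with parameter $t$ acts as follows, where $k<l$ are middle pipes:
\[
\begin{array}{ll}
\text{pipes }k,l: & \mu_l\mapsto\mu_l+t\mu_k,\quad y_l\mapsto y_l+ty_k,\quad z_k\mapsto z_k-tz_l;\\
\text{pipes }1,k: & y_k\mapsto y_k+t;\\
\text{pipes }k,m: & z_k\mapsto z_k+t,\quad x\mapsto x+ty_k;\\
\text{pipes }1,m: & x\mapsto x+t.
\end{array}
\]
Steps of the first kind are the same in $D$ and $D'$, and we call their parameters the \emph{middle parameters}. In $D'$, the value $y_k$ is chosen freely at an SW exit and $z_k$ at an NE exit. In $D$, the value $y_k$ is chosen freely at an NE entry and $z_k$ at an SW entry.

In $D$, let $P$ be the matrix taking the values of $y$ at the entries to its values at the exits. Indexed by visits, it is a product of elementary matrices. So $\det P=1$, and the corresponding matrix for $z$ is $(P^{-1})^T$. Let $P_y$ be the block of $P$ from NE entries to SW exits, and let $P_z$ be the block of $(P^{-1})^T$ from SW entries to NE exits.

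If $P_y$ is square, then so is $P_z$, and $\det P_z=\pm\det P_y$ by Jacobi's identity. By the Lindstr\"om--Gessel--Viennot lemma, $\det P_y$ is a signed sum over families of disjoint routes. A family is determined by its switches, so no terms cancel. The two blocks together have as many rows as columns. Hence the lens is linked if and only if $P_y$ and $P_z$ are both surjective for general middle parameters, and in that case both are invertible.

Suppose the lens is linked, and fix a general gallery in $Z_{D'}$. We construct galleries in $Z_D$ tending to it. Use the same parameters before $c$, the same middle parameters, and a large parameter at $c$. Since $P_y$ is invertible, we can choose $y$ at the NE entries so that it has the same values at the SW exits as in the fixed gallery. In solving this system we use the fixed gallery's values at the SW entries. This is consistent, since by induction on the steps the two galleries then have the same $y_k$ for every SW pipe. Likewise we choose $z$ at the SW entries so that they have the same $z_k$ for every NE pipe.

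The two galleries now share all subspaces on either side of the lens. As the parameter at $c$ tends to infinity, so does $x$, while $\mu$, $y$ and $z$ stay fixed. A subspace $\langle v_m,v_k,\dots\rangle$ inside the lens therefore tends to $\langle e_1,\mu_k,\dots\rangle$, which is the corresponding subspace of the fixed gallery. Just before $d$ the two flags differ only in the subspace changed at $d$, so from $d$ onward we can follow the fixed gallery. Thus $Z_{D'}\subset\overline{Z_D}$.

Conversely, suppose $P_y$ is never surjective. At time $\nu$, counted from the opening of the lens, let $A^\nu\subset B^\nu\subset M$ be spanned by the $\mu_k$ of the SW pipes, and of the SW and inside pipes, respectively. The subspace of the flag just SW of the lens is the graph of a functional $y^\nu$ on $A^\nu$. The subspace just NE of the lens contains $E_1$, is not contained in $E_{m-1}$, and meets $E_{m-1}$ in $E_1+B^\nu$. So $A^\nu$, $B^\nu$ and $y^\nu$ are continuous on $Z_D\cup Z_{D'}$.

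Let $\mathcal A$ be the space of families of functionals on the $A^\nu$ such that consecutive functionals agree on the smaller of their two domains. Define $\mathcal B$ in the same way from the $B^\nu$, and let $\rho:\mathcal B\to\mathcal A$ be restriction. An element of $\mathcal A$ is freely specified by its restriction to $A^0=B^0$ and its values at SW exits. An element of $\mathcal B$ is freely specified by its restriction to $A^0$ and its values at NE entries. So these spaces form vector bundles, and $\ker\rho\cong\ker P_y$. It follows that $\rho$ has rank $\dim A^0+\operatorname{rank}P_y$ and is not surjective.

Let $r$ be the largest rank of $\rho$ over all middle parameters. On $Z_D$, the family $y=(y^\nu)$ lies in the image of $\rho$, since $\mu_k\mapsto y_k$ extends it to the $B^\nu$. So the augmented matrix $(\rho\mid y)$ has rank at most $r$ on $Z_D$. On $Z_{D'}$ the values of $y$ at SW exits are free, while the image of $\rho$ meets each fiber of $\mathcal A\to(A^0)^*$ in a proper affine subspace. So $(\rho\mid y)$ has rank $r+1$ at a general point of $Z_{D'}$, and such a point is not in $\overline{Z_D}$.

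If $P_z$ is never surjective, the dual argument applies. The subspaces just NE of the lens determine compatible vectors $\sum_kz_k\mu_k\in M/B^\nu$, and on $Z_D$ these lift to compatible vectors in the spaces $M/A^\nu$.
\end{proof}

\section{Boundaries beyond corrective flips} \label{sec:programs}

From now on, the Go-diagrams we compare have the same rectangular shape and the same permutation. Their components therefore lie in one positroid cell.

\begin{theorem} \label{thm:conjecture}
Over both $\rr$ and $\cc$, there is a codimension one boundary $\calD'$ of a component $\calD$ such that $D$ cannot be obtained from $D'$ by undoing a white stone and performing corrective flips.
\end{theorem}

We first develop a way to construct pairs of Go-diagrams, which we will use again in Section \ref{sec:complexity}.

\begin{definition}
A \emph{program} in $\ff^m$ is a word in the letters $G_l,H_l,R_l,S_l$, where $1\le l<m$. A \emph{run} is a sequence of flags in $K^m$ starting at $E$. A letter with index $l$ replaces $F_l$ by a member, possibly the same one, of the pencil between $F_{l-1}$ and $F_{l+1}$. The new member must satisfy:
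\[
\begin{array}{c|cccc}
 & G & H & R & S\\\hline
\text{the member is} & \text{ordinary}&\text{ordinary}&\text{special}&\text{special}\\
\text{its limit is} & \text{ordinary}&\text{special}&\text{ordinary}&\text{special}
\end{array}
\]
A \emph{trace} is such a sequence of flags in $\ff^m$ obeying the second row. The \emph{cost} of the program is the number of $H$'s minus the number of $R$'s. The program is \emph{closed} if each row, imposed on its own, forces the last flag to be $E$. It is \emph{complete} if every trace is the limit of a run.
\end{definition}

The traces form an affine space, and those that are limits of runs form a closed subset. So to prove completeness it suffices to treat general traces.

\begin{proposition} \label{prop:embed}
From a closed program one can construct, in polynomial time, Go-diagrams $D$ and $D'$ with the same rectangular shape and permutation, such that $\dim\calD-\dim\calD'$ is the cost, and $\calD'\subset\overline{\calD}$ if and only if the program is complete.
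\end{proposition}

\begin{proof}
We first pass to galleries. Begin with a reduced word for the longest permutation, filled with white stones, which leads to the flag $E$. Then write the index of each letter of the program twice. The first copy receives a plus or a black stone, as the pipes require. The second receives a white stone if the table says ``special'', and a plus otherwise. The two rows of the table give two fillings of the resulting word $(l_1,\dots,l_N)$.

Each first copy inserts an auxiliary ordinary member of a pencil, distinct from the members before and after it. Such members can be inserted in any trace. Given a run tending to that trace, any choice of them can be lifted to ordinary members over $K$. So the second cell of galleries lies in the closure of the first exactly when the program is complete.

Now take a rectangle with $mN$ rows and $m(N+1)$ columns. Divide it into strips of $m$ rows, numbered from the bottom, and blocks of $m$ columns, numbered from the right. Number the rows of each strip upward and the columns of each block from left to right. Let $J$ be the set of labels of the columns in block $1$, and let $s_l$ be the transposition $(l,l+1)$. Fill strip $\nu$ as follows.
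\begin{itemize}
\item In row $a$, put pluses in column $s_{l_\nu}(a)$ of block $\nu$ and in column $a$ of block $\nu+1$.
\item In row $l_\nu$ and column $l_\nu$ of block $\nu$, put entry $\nu$ of the filling of the word.
\item Put stones everywhere else.
\end{itemize}
In strip $\nu$, the pipes labelled by $J$ move from block $\nu$ to block $\nu+1$. Two of them meet only in the box holding entry $\nu$, and these are the pipes in places $l_\nu$ and $l_\nu+1$.

At a plus of the first item lying in block $\nu$, a pipe of $J$ enters from below and the row's own pipe, which has a smaller label, enters from the right. At one lying in block $\nu+1$, a pipe of $J$ enters from the right and the column's own pipe, which has a larger label, enters from below. So none of these pluses is inverted.

We obtain two Go-diagrams that agree outside $J$ and restrict to the two fillings. Their permutations agree because the program is closed. Counting white stones gives the dimensions, and Lemma \ref{lem:restrict} finishes the proof.
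\end{proof}

Let $u_l(a)$ be the matrix sending $e_l$ to $e_l+ae_{l+1}$ and fixing the other basis vectors. We name a flag $gE$ by the matrix $g$. The next lemma describes four short programs, started from flags whose limit is $E$.

\begin{lemma} \label{lem:gadgets}
Let $a,b\in\mm^*$. In (i)--(iii), fix a general trace and consider only runs tending to it. The constants $\kappa,\kappa',\kappa''\in\ff^*$ depend only on this trace.
\begin{itemize}
\item[(i)] \emph{Product, cost $0$.} The program $H_1R_2G_2S_1S_2$ has a run from $u_1(a)u_2(b)$. Every such run ends at some $u_1(c)$ with $c\approx\kappa ab$.
\item[(ii)] \emph{Shift, cost $0$.} The program $G_1H_2R_1H_1R_2G_2S_1S_2$ has a run from $u_2(b)$. Every such run ends at some $u_1(c)$ with $c\approx\kappa b$, and every $\kappa\in\ff^*$ occurs for some trace. The same holds with the indices $1$ and $2$ exchanged.
\item[(iii)] \emph{Comparison, cost $-1$.} The program $G_2G_1G_3H_2R_1R_3G_1G_3S_2S_1S_3S_2$ has a run from $u_1(a)u_3(b)$ if and only if $b\approx\kappa a$. Every such run ends at some $u_1(a'')u_3(b'')$ with $a''\approx\kappa'a$ and $b''\approx\kappa''a$.
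\item[(iv)] \emph{Exchange, cost $1$.} The runs of $H_2S_1$ from $u_2(b)u_1(a)$ end at exactly the flags $u_1(a')u_2(b')$ with $a',b'\in\mm^*$ and $a'/a+b/b'=1$.
\end{itemize}
\end{lemma}

\begin{proof}
In the projective plane use coordinates $(x,y)=\langle e_1+xe_2+ye_3\rangle$. Then $E_1$ is the origin $o$, and $E_2$ is the line $\ell=\{y=0\}$. The special point of a line other than $\ell$ is its intersection with $\ell$. The special line through a point $q\ne o$ is $oq$.

(i) Start more generally from any flag whose line is $y=\alpha x+\beta$, with $\alpha\in\mm$ and $\beta\in\mm^*$. The letter $H_1$ picks a point $q$ on this line tending to $o$, and $R_2$ takes the line $oq$. The trace prescribes the limit $\bar s\neq0$ of its slope. Such points $q$ exist, and they have $x\approx\beta/\bar s$ and $y\approx\beta$. Next, $G_2$ takes a line through $q$ whose slope has a prescribed limit $\bar t\ne0,\bar s$. Then $S_1$ takes its intersection $(c,0)$ with $\ell$, where
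\[
c\approx(1/\bar s-1/\bar t)\,\beta,
\]
and $S_2$ takes $\ell$. For the flag $u_1(a)u_2(b)$ we have $\beta=-ab$.

(ii) The flag $u_2(b)$ has the line $y=bx$, on which $G_1$ picks a point $(p,bp)$. The letters $H_2R_1$ join it to a point $(r,0)$. The trace prescribes $\bar p$ and $\bar r$, which are distinct and nonzero. The new line has slope in $\mm$ and intercept $\beta=bpr/(r-p)$, so the computation in (i) applies. Taking annihilators and reversing the coordinates exchanges the two indices.

(iii) For $a,b,z\in\mm$ and $t\in\calO$, let $\lambda(a,b,z;t)$ be the projective line spanned by
\[
f=e_1+ae_2+ze_4,\qquad g=e_3+te_2+be_4.
\]
It is cut out by $\phi=e_4^*-ze_1^*-be_3^*$ and $\psi=e_2^*-ae_1^*-te_3^*$, and it meets $E_2$ exactly when $z=0$. Its points with ordinary limit are the $g+sf$ with $s\in\calO$. The planes through it with ordinary limit are the $\ker(\psi+r\phi)$ with $r\in\calO$. In the pencil between such a point and such a plane, the lines with special limit are
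\begin{equation} \label{eqn:pencil}
\lambda(a-r\eta,\ b-s\eta,\ z+\eta;\ t+sr\eta),\qquad\eta\in\mm,
\end{equation}
as we see by adding $\eta(e_4-re_2)$ to $f$. The special line is the one with $z+\eta=0$.

From $u_1(a)u_3(b)$, the letter $G_2$ picks a line $\lambda(a,b,0;t)$. Then $G_1G_3$ pick $s$ and $r$, and $H_2$ picks $\eta\neq0$ in \eqref{eqn:pencil}. The letters $R_1R_3$ take the intersection of the new line with $E_3$ and its span with $E_1$. These have parameters
\[
s'=s-b/\eta,\qquad r'=r-a/\eta.
\]
The next $G_1G_3$ pick parameters $s''$ and $r''$. By \eqref{eqn:pencil}, $S_2$ then takes a line $\lambda(a'',b'',0;t'')$ with
\[
a''=(r''-r')\eta,\qquad b''=(s''-s')\eta.
\]
Finally, $S_1S_3S_2$ lead to $u_1(a'')u_3(b'')$. The trace consists of the limits of $t,s,r,s',r',s'',r''$. Since $a=(r-r')\eta$ and $b=(s-s')\eta$, a run exists exactly when $b/a\approx(\bar s-\bar s')/(\bar r-\bar r')$. The formulas for $a''$ and $b''$ give the remaining claim.

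(iv) The initial point is $(a,ab)$. The letter $H_2$ picks a line through it with slope $b'\in\mm$, where $b'\neq b$. The letter $S_1$ requires this line to meet $\ell$ in a point $(a',0)$ tending to $o$. So $b'\ne0$ and $a'=a-ab/b'\in\mm^*$.
\end{proof}

These programs can be translated to any interval $W$ of indices. Suppose the current flag is $hg$, where $g$ involves only the $u_l$ with $l\in W$, and $h$ is a product of matrices $u_l(a)$ with $l\notin W$ and $a\in\mm$. Then $h$ fixes $E_l$ for $l\in W$ and tends to the identity. So it identifies the subquotient in which the program acts with the standard one, preserving special members and limits. The program therefore acts on $g$ as in the lemma and leaves $h$ unchanged.

\begin{proof}[Proof of Theorem \ref{thm:conjecture}]
In $\ff^4$, take the program consisting of $H_1$, the shift from index $1$ to $2$, the shift from $2$ to $3$, and $S_3$. Its runs pass through flags $E$, $u_1(a)$, $u_2(b)$, $u_3(c)$, $E$. It is closed, has cost one, and is complete by Lemma \ref{lem:gadgets}. So Proposition \ref{prop:embed} gives a codimension one boundary.

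Identify the interval $J$ of that construction with $\{1,2,3,4\}$, and let $\Delta_p\subset J$ be the symmetric difference of $I_p(D)$ and $I_p(D')$. The label $1$ lies in some $\Delta_p$ because of the flag $u_1(a)$, and $4$ does because of $u_3(c)$. But no $\Delta_p$ contains both. Indeed, from the flag $E$ to the end of the first shift we have $F_3=E_3$ in both cells, and after that we have $F_1=E_1$ in both.

Suppose $D$ arises from $D'$ by undoing a white stone on pipes $i<j$ and then flipping. We claim that every intermediate diagram agrees with $D'$ outside $[i,j]$. This holds after the undoing. As long as it holds, a plus with a label outside $[i,j]$ is not inverted, because it is not inverted in $D'$. So the next flip involves two labels in $[i,j]$, which proves the claim. Hence $[i,j]\supset J$.

At the northwest corner $p$ of the undone stone, the first operation replaces $i$ by $j$ in $I_p$. Each later change replaces a label in $[i,j]$ by a larger one in $[i,j]$, so $i$ never returns and $j$ never leaves. Thus $i,j\in\Delta_p$. This forces $i=1$ and $j=4$, a contradiction.
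\end{proof}

\section{Complexity of the boundary relation} \label{sec:complexity}

In this section the choice of field matters. Recall that deciding the truth of $\forall\mathbf p\,\exists\mathbf q\ \varphi(\mathbf p,\mathbf q)$, where $\varphi$ is a Boolean formula in $3$-conjunctive normal form, is complete for the class $\Pi_2^p$ \cite{Sto,Wra}. This class contains both NP and coNP.

\begin{theorem} \label{thm:hard}
Given such a formula, one can construct in polynomial time Go-diagrams $D$ and $D'$ with the same rectangular shape and permutation, and with $\dim\calD=\dim\calD'+1$, such that:
\begin{itemize}
\item[(i)] over $\rr$, $\calD'\subset\overline{\calD}$ if and only if $\forall\mathbf p\,\exists\mathbf q\ \varphi$ is true;
\item[(ii)] over $\cc$, $\calD'\subset\overline{\calD}$ if and only if $\varphi$ is satisfiable.
\end{itemize}
So recognizing codimension one boundaries is $\Pi_2^p$-hard for real Euclidean closures and NP-hard for Zariski closures.
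\end{theorem}

The proof passes through systems of equations between leading terms. For $w_1,\dots,w_d\in K^*$, write $w_1+\dots+w_d\approx0$ if the sum has larger valuation than $\min_q\val w_q$. This depends only on the leading terms of the $w_q$.

A \emph{system} consists of $r$ such equations in $s$ unknowns. Each equation has two or three terms, and each term is a Laurent monomial, with exponents written in unary, times its own coefficient. The system is \emph{always solvable} if it has a solution in $(\mm^*)^s$ for every choice of coefficients in $\ff^*$.

\begin{proposition} \label{prop:simulate}
From a system one can construct, in polynomial time and independently of $\ff$, a closed program of cost $s-r$ which is complete if and only if the system is always solvable.
\end{proposition}

\begin{proof}
We store a list $(a_1,\dots,a_d)$ of elements of $\mm^*$ as a flag $u_{l_1}(a_1)\cdots u_{l_d}(a_d)$, with $l_{q+1}\ge l_q+2$. Shifts let us make room in the list, or bring two neighboring entries together, at no cost. We fix a general trace for each use of Lemma \ref{lem:gadgets}. Entries are described up to $\approx$ and up to nonzero constants that depend only on these traces.

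At an index with room around it, $H_l$ \emph{inserts} an arbitrary entry, at cost one. The letter $S_l$ \emph{erases} an entry, at no cost. Lemma \ref{lem:gadgets} multiplies, compares or exchanges two neighboring entries. For a product we first shift the right entry next to the left one. For an exchange we first shift the left entry next to the right one, and we separate them afterward. We also have three derived operations, each of cost zero.
\begin{itemize}
\item \emph{Copy}, $(a)\to(a,a)$. Insert an entry and compare it with $a$.
\item \emph{Divide}, $(a,c)\to(c/a)$, when $\val c>\val a$. Insert $y$ and copy it to get $(y,y,a,c)$. Multiply to get $(y,ya,c)$, then compare and erase the last two entries. The mirror image takes $(c,a)$ to $(c/a)$.
\item \emph{Swap}, $(a,b)\to(b,a)$. Copy and multiply to get $(a,ab,ab,b)$, then divide twice.
\end{itemize}
Each of these has a run for every allowed input, and every run has the stated output.

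The program begins by inserting the $s$ unknowns. Multiply each equation by a monomial so that all its terms are nonconstant and have nonnegative exponents. By copying, swapping and multiplying, we can append any of these monomials to the list. We shift each appended monomial once more, back and forth. By Lemma \ref{lem:gadgets}(ii), its constant can then be given any nonzero value, independently of all the others.

For an equation with monomials $M_1,M_2$, append them, compare them and erase them. This costs $-1$ and imposes $\kappa_1M_1+\kappa_2M_2\approx0$.

For an equation with monomials $M_1,M_2,M_3$, append $(M_1,M_3,M_2,M_3)$ and apply an exchange to the middle pair $(a,b)$. Then compare the first two entries, compare the last two, and erase all four. The total cost is $-1$. The comparisons prescribe the leading terms of $a'$ and $b'$ as constant multiples of those of $M_1$ and $M_3$. So the relation $a'/a+b/b'-1=0$ implies an equation
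\[
\kappa_1M_1+\kappa_2M_2-M_3\approx0.
\]
Conversely, suppose this equation holds, and choose $a'$ and $b'$ with the prescribed leading terms. One of $a'/a$ and $b/b'$ has the least valuation among the three terms. We can change it by a factor in $1+\mm$ to make the relation exact, and then a run exists.

Finally, erase the unknowns. The program is closed and has cost $s-r$. A general trace is the limit of a run exactly when the system is solvable for the coefficients determined by that trace. Up to scaling the equations, every choice of coefficients arises from such a trace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By Propositions \ref{prop:embed} and \ref{prop:simulate}, it suffices to construct a suitable system with one more unknown than equations.

Take an unknown $y_0$ and put $\eps=y_0^2$. Over $\rr$, the leading coefficient of $\eps$ is positive. We rescale valuations so that $\val\eps=1$. The unknowns called $X,Y,Z,W$ below may have any valuation greater than $-2$; formally, they are unknowns in $\mm^*$ divided by $\eps^2$.

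For each universal variable, take unknowns $X,Y,Z$ and the equations
\begin{equation} \label{eqn:forall}
1+X+Y\approx0,\qquad
1+\frac{\alpha\eps}{XY}+\beta\eps X\approx0,\qquad
1+\frac{\gamma Z^2}{X}+\frac{\delta\eps^8Y}{Z^2}\approx0.
\end{equation}
We have scaled the equations and the unknowns $X,Y$ so that the other coefficients equal one.

The first equation forces $(\val X,\val Y)$ to be $(0,v)$, $(v,0)$ or $(-v,-v)$ for some $v\geq0$. In each case the second equation forces $v=1$. So the first two equations have exactly three solutions up to $\approx$:
\begin{equation} \label{eqn:three}
(X,Y)\approx(-1,\ \alpha\eps),\qquad(\alpha\eps,\ -1),\qquad\Big(-\frac1{\beta\eps},\ \frac1{\beta\eps}\Big).
\end{equation}
The product of the last two terms of the third equation has positive valuation. So that equation holds in one of two ways:
\[
\begin{array}{lll}
\textit{false:} & Z^2\approx-X/\gamma, & \val Z^2\in[-1,1];\\[2pt]
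\textit{true:} & Z^2\approx-\delta\eps^8Y, & \val Z^2\in[7,9].
\end{array}
\]

Over $\cc$ both are always possible. Over $\rr$, \emph{false} is possible exactly when $\gamma X$ has negative leading coefficient for one of the solutions \eqref{eqn:three}, and \emph{true} exactly when $\delta Y$ does. At least one is always possible. Otherwise the first two solutions would give $\gamma<0$ and $\delta<0$, so that $X$ and $Y$ would both be positive multiples of $-1$ to leading order in the third, where they have opposite signs. On the other hand, take $\alpha=\gamma=\delta=-1$. Then $\beta=1$ leaves only \emph{true}, and $\beta=-1$ leaves only \emph{false}.

For each existential variable, take an unknown $W$ and the equation
\[
1+\kappa W+\kappa'\eps^8/W\approx0.
\]
For any coefficients, its solutions have $\val W=0$ (\emph{false}) or $\val W=8$ (\emph{true}), and both occur.

Represent a variable by its monomial $Z^2$ or $W$, and its negation by $\eps^8$ divided by that monomial. A false literal then has valuation in $[-1,1]$, and a true literal has valuation in $[7,9]$. For each clause with literals $L_1,L_2,L_3$, take an unknown $U\in\mm^*$ and the equation
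\[
\eps^4U+\kappa L_1L_2L_3\approx0.
\]
It is solvable exactly when $\val(L_1L_2L_3)>4$. This valuation is at most $3$ if the clause is false, and at least $5$ if it is true.

Apart from $y_0$, there is one unknown for each equation. For given coefficients, the system has a solution exactly when some satisfying assignment of $\varphi$ uses only possible values of the universal variables; we may then take $y_0=\tau$. Over $\cc$ all values are possible, which proves (ii). Over $\rr$, every choice of coefficients leaves some assignment of $\mathbf p$ possible, and each assignment is the only possible one for some choice. This proves (i).
\end{proof}

Marcott's procedure takes polynomially many steps, since each flip increases the sum of the elements of all the sets $I_p$. Theorem \ref{thm:hard} therefore bears on any attempt to repair it by changing the moves.

\begin{corollary}
Suppose $\mathrm{NP}\ne\mathrm{coNP}$. There is no family of moves, checkable in polynomial time, such that codimension one boundaries within Schubert cells of real Grassmannians are exactly the pairs of Go-diagrams joined by a sequence of moves of polynomial total size. Unconditionally, the boundary relations for the real Euclidean and the Zariski topologies are different.
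\end{corollary}

\begin{proof}
Such a family would put a $\Pi_2^p$-hard problem in NP, giving $\mathrm{coNP}\subset\mathrm{NP}$ and hence equality. For the last statement, apply Theorem \ref{thm:hard} to the formula $\forall p\,(p\vee p\vee p)$.
\end{proof}

\end{document}
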